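\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\title{The Genus Expansion for Even Valence without Integration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short algebraic proof of Ercolani's closed form for the coefficients $e_g$ in the genus expansion of the Hermitian matrix model with a single even valence. That theorem contains the conjecture of Bessis, Itzykson and Zuber on the enumeration of $4$-valent maps. Two classical identities express second derivatives of the free energy through the recurrence coefficients of orthogonal polynomials. In genus $g\ge 2$ the corresponding differential operators are coprime, so $e_g$ is recovered from B\'ezout's identity and nothing has to be integrated. The proof starts from the Wick expansion and uses only formal power series. It also corrects a factor $g!$ in the original formula for the top coefficient.
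\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{$g$-map} is a connected graph drawn on a closed oriented surface of genus $g$ so that every face is a disc. Bessis, Itzykson and Zuber \cite{BIZ} showed how to compute the generating functions $e_g$ of such maps from a Hermitian matrix integral by means of orthogonal polynomials. For valence $4$ they carried this out up to genus $2$. They conjectured that for all $g\ge2$ the series $e_g$ is a rational function, of a specific shape, of the Catalan generating function.

Ercolani \cite{Er12} proved the conjecture, extended it to every even valence $2\nu$, and described the partial fraction expansion of $e_g$. His theorem underlies the explicit map counts of \cite{ELT,GL}. Its proof takes from \cite{Er09} both the rationality of $e_g$ and the structure of the recurrence coefficients, results which use the continuum Toda hierarchy and Riemann--Hilbert asymptotics at large coupling. It then finds the pole orders by induction on $g$, through recursions and vanishing lemmas for the Laurent coefficients of all derivatives of the lower $e_k$, with separate calculations in genera $0$ to $3$.

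Other routes are known. Rational expressions for higher genus generating functions can be obtained from loop equations and topological recursion \cite{ACKM,Ey}, and Ercolani and Waters \cite{EW} obtain them from a symbol calculus for the recurrence operator. The closest recent work is that of Garcia-Failde, Xu, Yang and Zagier \cite{GXYZ}. They treat valences $3$ and $4$ by the string and Toda equations. For general even valence they derive the partial fraction expansion, with its constant term evaluated, both from Ercolani's formula and from the Hodge--GUE correspondence of \cite{DLYZ}.

Our aim is a proof, for all $\nu\ge2$ and $g\ge 2$ at once, that needs none of these theories. It rests on three known identities, each of which is derived below in a few lines. The string equation and the Hirota equation go back to the method of \cite{BIZ}. The third is a Toda equation in the coefficient of the quadratic term, which Bleher and Its \cite{BI} used to represent the free energy as an integral; see also \cite{AMM,BGH}. Either of the last two identities gives a second order differential equation for $e_g$, and the main difficulty has been to show that no logarithms or other extraneous terms arise in solving it. We observe that the two equations together can be solved by elimination. A related idea appears in the treatment of triangulations in \cite{GXYZ}, where one equation is integrated explicitly and a second relation is then used to exclude a transcendental term.

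\section{Background}\label{sec:background}

Fix an integer $\nu\ge2$. For $t\ge0$ and $g_s>0$ put
\[
V(\lambda)=\frac{\lambda^2}{2}+\frac{t}{2\nu}\lambda^{2\nu},\qquad
Z^{(n)}(t)=\int e^{-g_s^{-1}\operatorname{Tr}V(M)}\,dM,\qquad
F_n=\log\frac{Z^{(n)}(t)}{Z^{(n)}(0)},
\]
where the integral is over $n\times n$ Hermitian matrices. Let $x=ng_s$ and $s=x^{\nu-1}t/(2\nu)$. Let $\kappa_g(m)$ be the number of labelled $g$-maps with $m$ vertices, all of valence $2\nu$. The Wick expansion \cite{BIZ,EM} states that, for each fixed $n$, the Taylor series of $F_n$ at $t=0$ is
\begin{equation}\label{wick}
F=\sum_{g\ge0}n^{2-2g}e_g(s),\qquad
e_g(s)=\sum_{m\ge1}\kappa_g(m)\frac{(-s)^m}{m!}.
\end{equation}
Every map has a face, so by Euler's relation
\begin{equation}\label{euler}
\kappa_g(m)=0\quad\text{unless}\quad 2-2g+(\nu-1)m\ge1 .
\end{equation}
The recurrence coefficients $b_n^2$ of the orthogonal polynomials for $e^{-V/g_s}$ have a companion expansion, derived in Section \ref{sec:formal}:
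\begin{equation}\label{zg}
b_n^2=x\sum_{g\ge0}n^{-2g}z_g(s).
\end{equation}
Its leading term, a rescaled generating function of the higher Catalan numbers, is determined by
\begin{equation}\label{z0}
z_0+c_\nu s\,z_0^{\nu}=1,\qquad z_0(0)=1,\qquad c_\nu=2\nu\binom{2\nu-1}{\nu}.
\end{equation}

\begin{rem}
In \cite{Er12}, (\ref{wick}) and (\ref{zg}) are read as asymptotic expansions for $n\to\infty$ with $x$ fixed. By \cite{EM,EMP} their coefficients are analytic near $s=0$ and have the Taylor series considered here. It is therefore enough to prove identities between formal power series.
\end{rem}

We write $B_j$ for the Bernoulli numbers and $(q)_m=q(q-1)\cdots(q-m+1)$. We define numbers $\alpha_g$ by the formal solution at infinity of the first Painlev\'e equation:
\begin{equation}\label{PI}
Y''=6(Y^2-\zeta),\qquad Y=\sum_{g\ge0}\alpha_g\,\zeta^{(1-5g)/2},\qquad \alpha_0=1 .
\end{equation}
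The following is the main theorem of \cite{Er12}. The conjecture of \cite{BIZ} is the case $\nu=2$ of (\ref{main2}).

\begin{thm}\label{main}
For all $\nu\ge2$ and $g\ge2$,
\begin{align}
e_g&=C^{(g)}+\frac{c_0^{(g)}(\nu)}{(\nu-(\nu-1)z_0)^{2g-2}}+\dots+
\frac{c_{3g-3}^{(g)}(\nu)}{(\nu-(\nu-1)z_0)^{5g-5}}\label{main1}\\
&=\frac{(z_0-1)^r\,Q_{5g-5-r}(z_0)}{(\nu-(\nu-1)z_0)^{5g-5}},\qquad
r=\max\left\{1,\left\lfloor\frac{2g-1}{\nu-1}\right\rfloor\right\},\label{main2}
\end{align}
where the coefficients are rational numbers and $Q_{5g-5-r}$ is a polynomial of degree $5g-5-r$. Moreover,
\begin{align}
c^{(g)}_{3g-3}(\nu)&=\frac{a^{(g)}_{3g-1}(\nu)}{(5g-5)(5g-3)\nu^2}>0,\label{top}\\
C^{(g)}&=-2(2g-3)!\left[\frac1{(2g+2)!}-\frac1{12\,(2g)!}
+\frac1{(2g-1)!}\sum_{k=2}^{g-1}\frac{(2-2k)_{2g-2k+2}}{(2g-2k+2)!}\,C^{(k)}\right].\label{const}
\end{align}
Here $a^{(g)}_{3g-1}(\nu)$ is the coefficient of the highest pole, $(\nu-(\nu-1)z_0)^{1-5g}$, of $z_g/z_0$. Explicitly,
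\begin{equation}\label{explicit}
a^{(g)}_{3g-1}(\nu)=-8^g\nu^{3g-1}\alpha_g,\qquad C^{(g)}=-\frac{B_{2g}}{2g(2g-2)} .
\end{equation}
\end{thm}

\begin{rem}
The statement differs from that in \cite{Er12} in three respects. First, (\ref{top}) is printed there with an extra factor $g!$. That factor is an error, as Section \ref{sec:check} confirms by an example. Second, $a^{(g)}_{3g-1}(\nu)$ is described there, without a formula, as proportional to an asymptotic coefficient for the $\nu$th equation of the Painlev\'e I hierarchy. The exact relation (\ref{explicit}) shows that the relevant equation is Painlev\'e I itself, with $\nu$ entering only through a change of scale. Third, the recursion (\ref{const}) has been solved. Its solution is known: see \cite[Theorem A]{GXYZ}, where it is credited to Ercolani, Lega and Tippings.
\end{rem}

Section \ref{sec:op} derives the three identities. Section \ref{sec:cont} reads off the form of the $z_g$ from the string equation, by a count of weights. Section \ref{sec:eg} proves Theorem \ref{main}. Apart from textbook facts about orthogonal polynomials and Bernoulli numbers, the only input is (\ref{wick}).

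\section{The Role of Orthogonal Polynomials}\label{sec:op}

Rescaling $M$ by $\sqrt{g_s}$ replaces $(g_s,t)$ by $(1,g_s^{\nu-1}t)$ and leaves $s$, $F_n$ and $b_n^2/x$ unchanged. From now on we therefore take $g_s=1$, so that $x=n$.

Let $\pi_k$ be the monic orthogonal polynomials for the even weight $e^{-V}$, and let $h_k=\int\pi_k^2e^{-V}d\lambda$. We recall \cite{Deift} that
\begin{equation}\label{op}
\lambda\pi_k=\pi_{k+1}+b_k^2\pi_{k-1},\qquad b_k^2=\frac{h_k}{h_{k-1}}\quad(k\ge1),\qquad
Z^{(n)}=K_n\,h_0h_1\cdots h_{n-1},
\end{equation}
where $b_0^2=0$ and $K_n$ does not depend on the weight. These quantities are rational in the moments, hence smooth for $t\ge0$. At $t=0$ one has $b_k^2=k$.

\subsection{The Hirota Equation}

It is immediate from (\ref{op}) that, with $F_0=0$,
\begin{equation}\label{hirota}
F_{n+1}-2F_n+F_{n-1}=\log(b_n^2/n).
\end{equation}

\subsection{Path Representation of the String Equation}

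Consider the $\binom{2\nu-1}{\nu}$ walks from $0$ to $-1$ with $2\nu-1$ steps $\pm1$. Each has $\nu$ downsteps; let $\ell_1,\dots,\ell_\nu$ be the heights at which they start. We write $\langle\,\cdot\,\rangle$ for the average over these walks.

Integration by parts gives
$nh_{n-1}=\int(\pi_n\pi_{n-1})'e^{-V}d\lambda=\int V'\pi_n\pi_{n-1}e^{-V}d\lambda$.
Thus $n$ is the coefficient of $\pi_{n-1}$ in $(\lambda+t\lambda^{2\nu-1})\pi_n$. Computing this coefficient from the three-term recurrence, we obtain
\begin{equation}\label{string}
n=b_n^2+t\binom{2\nu-1}{\nu}\Big\langle\prod_{m=1}^{\nu}b^2_{n+\ell_m}\Big\rangle\qquad(n\ge\nu).
\end{equation}
Only two statistics of the walks will be needed.

\begin{lem}\label{moments}
$\big\langle\sum_m\ell_m\big\rangle=0$ and $\big\langle\sum_m\ell_m^2\big\rangle=\nu(\nu-1)/3$.
\end{lem}

\begin{proof}
The steps $\xi_1,\dots,\xi_{2\nu-1}$ are exchangeable and sum to $-1$. Hence $\langle\xi_i\rangle=\langle\xi_i\xi_j\rangle=-1/(2\nu-1)$ for $i\ne j$. The upper end of the $k$th step has height $\eta_k=\frac12+\xi_1+\dots+\xi_{k-1}+\frac12\xi_k$, so
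\[
\langle\eta_k\rangle=\frac{\nu-k}{2\nu-1},\qquad
\langle\eta_k^2\rangle=\frac{k(2\nu-k)-\nu}{2\nu-1}.
\]
Summing over $k$ gives $0$ and $2\nu(\nu-1)/3$. A walk crosses each edge $\{h-1,h\}$ with $h\neq0$ equally often in the two directions, so $\sum_k\eta_k^{\,j}=2\sum_m\ell_m^{\,j}$ for $j=1,2$.
\end{proof}

\subsection{The Toda Equation in the Quadratic Coupling}

\begin{lem}[cf.\ \cite{BI}]
With $\vartheta=t\,\partial/\partial t$,
\begin{equation}\label{toda}
\nu\vartheta(\nu\vartheta+1)F_n+\frac{n^2}{2}=\frac14\,b_n^2\,(b_{n+1}^2+b_{n-1}^2).
\end{equation}
\end{lem}

\begin{proof}
Replace $\lambda^2/2$ by $\gamma\lambda^2/2$ in $V$. We show that both sides equal $\partial_\gamma^2\log Z^{(n)}$ at $\gamma=1$. For the left side this follows from the scaling relation $Z^{(n)}(\gamma,t)=\gamma^{-n^2/2}Z^{(n)}(1,\gamma^{-\nu}t)$.

Call the right side $w_n$, with $w_0=0$. Since $\partial_\gamma\pi_k$ has degree less than $k$, we have $\partial_\gamma h_k=-\frac12\int(\lambda\pi_k)^2e^{-V}d\lambda$. By (\ref{op}),
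\[
\partial_\gamma\log h_k=-\tfrac12(b_k^2+b_{k+1}^2),\qquad
\partial_\gamma b_k^2=-\tfrac12\,b_k^2\,(b_{k+1}^2-b_{k-1}^2).
\]
Therefore $\partial_\gamma^2\log h_k=\frac14(b_{k+1}^2b_{k+2}^2-b_{k-1}^2b_k^2)=w_{k+1}-w_k$. Now sum over $0\le k<n$.
\end{proof}

\section{Continuum Limits}\label{sec:cont}

\subsection{The Matrix Size as a Formal Variable}\label{sec:formal}

By (\ref{wick}) and (\ref{euler}), the coefficient of each power of $t$ in $F$ is a polynomial in $n$. We may thus regard $n$ as an indeterminate. Let $\partial$ be the derivative in $n$ at fixed $t$, so that the shift $n\mapsto n+\ell$ is $e^{\ell\partial}$. We compute in the ring $\Q[[s]]((n^{-1}))$, which the substitution $s=n^{\nu-1}t/(2\nu)$ embeds in $\Q((n^{-1}))[[t]]$. There $\vartheta=s\,\partial/\partial s$ and
\begin{equation}\label{D}
\partial\big(n^{k}\phi(s)\big)=n^{k-1}(D+k)\phi,\qquad D=(\nu-1)\vartheta .
\end{equation}
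Define
\begin{equation}\label{R}
R=n\exp\big((e^{\partial}-2+e^{-\partial})F\big)\in\Q[n][[t]].
\end{equation}
By (\ref{hirota}), $R$ specializes at each positive integer $n$ to the Taylor series of $b_n^2$. A polynomial with infinitely many roots is zero, so (\ref{string}) and (\ref{toda}) hold identically in $n$, with $F$ in place of $F_n$ and $e^{\ell\partial}R$ in place of $b_{n+\ell}^2$.

By (\ref{D}), the exponent in (\ref{R}) lies in $s\,\Q[[s]][[n^{-2}]]$. This gives the expansion (\ref{zg}), with $z_0(0)=1$. The coefficient of $n^1$ in (\ref{string}) is then (\ref{z0}).

\subsection{A Weighted Ring of Series}

Put
\[
u=\frac1{\nu-(\nu-1)z_0},\qquad p=\frac un .
\]
From this definition and the derivative of (\ref{z0}) we get
\begin{equation}\label{Du}
(\nu-1)uz_0=\nu u-1,\qquad Dz_0=z_0(u-1),\qquad Du=u(u-1)(\nu u-1).
\end{equation}
By (\ref{D}) it follows that $\partial(nz_0)=p\,nz_0$ and
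\begin{equation}\label{dmon}
\partial(u^ip^j)=\big(\nu(i+j)\,u^{i+1}-(\nu+1)(i+j)\,u^i+i\,u^{i-1}\big)\,p^{j+1}.
\end{equation}
So the ring $\A=\Q[u][[p]]$ is closed under $\partial$. It consists of the power series in $n^{-1}$ whose coefficient of $n^{-j}$ lies in $u^j\Q[u]$ for every $j$. Since $u$ is a nonconstant power series in $s$, each element of $\A$ has a unique expansion in the monomials $u^ip^j$ with $i,j\ge0$.

Give $u^ip^j$ the \emph{weight} $3j-2i$, and let $\A_d\subset\A$ consist of the series all of whose monomials have weight at least $d$. Then
\begin{equation}\label{filt}
u\in\A_{-2},\qquad p\in\A_3,\qquad \A_d\A_{d'}\subset\A_{d+d'},\qquad \partial\A_d\subset\A_{d+1}.
\end{equation}
Membership in $\A_d$ is a separate condition on the coefficient of each power of $n^{-1}$, so it is preserved under $n^{-1}$-adic limits.

\subsection{The Continuum Limit of the String Equation}

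Write $R=nz_0(1+y)$, so that $y=\sum_{g\ge1}n^{-2g}z_g/z_0$. Since $\partial(nz_0\phi)=nz_0(\partial+p)\phi$,
\begin{equation}\label{shift}
e^{\ell\partial}R=nz_0\Big(1+y_0+\sum_{k\ge1}\frac{\ell^k}{k!}\,y_k\Big),\qquad
y_0=y,\qquad y_k=(\partial+p)^k(1+y)\quad(k\ge1).
\end{equation}
Divide (\ref{string}) by $n$ and use (\ref{z0}). The result is
\begin{equation}\label{string2}
1=z_0(1+y)+(1-z_0)\,\Pi,\qquad
\Pi=\Big\langle\prod_{m=1}^\nu\Big(1+y_0+\sum_{k\ge1}\frac{\ell_m^k}{k!}\,y_k\Big)\Big\rangle .
\end{equation}
Give the symbol $y_k$ the weight $k+2$. The monomials of weight at most $4$ are $1,y_0,y_1,y_2,y_0^2$, so Lemma \ref{moments} yields
\[
\Pi=1+\nu y_0+(\nu-1)\Big(\frac\nu6\,y_2+\frac\nu2\,y_0^2+H\Big),
\]
where $H$ is a series, with rational coefficients, of monomials in the $y_k$ of weight at least $5$. The terms of (\ref{string2}) coming from the monomial $y_0$ add up to $(z_0+\nu(1-z_0))y=y/u$. As $(\nu-1)(z_0-1)u=u-1$, the string equation becomes
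\begin{equation}\label{fix}
y=(u-1)\Big(\frac\nu6\,y_2+\frac\nu2\,y_0^2+H\Big).
\end{equation}
The form of the $z_g$, first found in \cite{Er09}, can be read from this equation.

\begin{prop}\label{propz}
The series $y$ lies in $\A_2$. Hence, for $g\ge1$,
\[
\frac{z_g}{z_0}=\sum_{i=0}^{3g-1}a_i^{(g)}(\nu)\,u^{2g+i},\qquad a_i^{(g)}(\nu)\in\Q .
\]
The top coefficient $a_g:=a^{(g)}_{3g-1}(\nu)$ is positive and equals $-8^g\nu^{3g-1}\alpha_g$.
\end{prop}

\begin{proof}
For any series $v=O(n^{-1})$, define $v_k$ as in (\ref{shift}), and let $\Phi(v)$ be the right side of (\ref{fix}) with $v$ in place of $y$. It converges $n^{-1}$-adically because $v_k=O(n^{-\max(1,k)})$. If $v$ is changed by $O(n^{-j})$, with $j\ge 1$, then every monomial in the $v_k$ other than $v_0$ changes by $O(n^{-j-1})$. The monomial $v_0$ does not occur in $\Phi$. So $\Phi$ is a contraction, and its fixed point $y$ is the limit of the iterates $\Phi^j(0)$.

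If $v\in\A_2$, then by (\ref{filt}) we have $v_1=p+(\partial+p)v\in\A_3$, and in general $v_k\in\A_{k+2}$. Hence $\Phi(v)\in(u-1)\A_4\subset\A_2$. All the iterates therefore lie in $\A_2$, and so does $y$.

The part of $y$ of weight exactly $2$ is $\sum_{g\ge1}a_gu^{3g-1}p^{2g}$. Modulo $\A_3$, equation (\ref{fix}) reads
\[
y\equiv\frac\nu6\,u\,(\partial p+\partial^2y)+\frac\nu2\,u\,y^2 .
\]
Only the first term on the right of (\ref{dmon}) contributes here. We obtain $a_1=\nu^2/6$ and
\begin{equation}\label{rec}
a_{g+1}=\frac{\nu^3}{6}(25g^2-1)\,a_g+\frac\nu2\sum_{k=1}^{g}a_ka_{g+1-k}\qquad(g\ge1).
\end{equation}
Thus every $a_g$ is positive. Comparing coefficients in (\ref{PI}) gives
\[
\alpha_{g+1}=\frac{25g^2-1}{48}\,\alpha_g-\frac12\sum_{k=1}^g\alpha_k\alpha_{g+1-k}\qquad(g\ge0).
\]
So the numbers $-8^g\nu^{3g-1}\alpha_g$ also satisfy (\ref{rec}), with the same value at $g=1$.
\end{proof}

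\section{Determining $e_g$}\label{sec:eg}

We invert the second difference in (\ref{R}) by the usual Euler--Maclaurin device (compare \cite{BIZ,GXYZ}). Let
\begin{equation}\label{beta}
\beta(X)=\frac{X^2}{e^X-2+e^{-X}}=-X^2\frac{d}{dX}\frac1{e^X-1}=\sum_{k\ge0}\beta_kX^{2k},
\qquad \beta_k=\frac{(1-2k)B_{2k}}{(2k)!}.
\end{equation}
For $k\ge2$ \emph{define} $C^{(k)}=(2k-3)!\,\beta_k$, which is the value stated in (\ref{explicit}). Fix $g\ge2$ and put
\[
T=(D+2-2g)(D+1-2g).
\]
By (\ref{D}), $Te_g$ is the coefficient of $n^{-2g}$ in $\partial^2F$.

\begin{lem}\label{lemT}
$T(e_g-C^{(g)})$ is a polynomial in $u$, divisible by $u^{2g}$, with leading term $a_gu^{5g-1}$.
\end{lem}

\begin{proof}
By (\ref{R}), $\partial^2F=\beta(\partial)\big(\log z_0+\log(1+y)\big)$. Since $\partial\log z_0=p-n^{-1}$, this says that
\[
\partial^2F-\log z_0-\sum_{k\ge1}(2k-1)!\,\beta_k\,n^{-2k}
=\sum_{k\ge1}\beta_k\,\partial^{2k-1}p+\beta(\partial)\log(1+y).
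\]
On the left, the coefficient of $n^{-2g}$ is $Te_g-(2g-1)!\,\beta_g=T(e_g-C^{(g)})$. By (\ref{filt}) and Proposition \ref{propz}, the right side lies in $y+\A_4$. Its coefficient of $p^{2g}$ is therefore a polynomial in $u$ with leading term $a_gu^{3g-1}$.
\end{proof}

The next lemma takes the place of the integration of this differential equation.

\begin{lem}\label{lemB}
$e_g$ is a polynomial in $u$ with rational coefficients.
\end{lem}

\begin{proof}
By (\ref{shift}) and Proposition \ref{propz}, the right side of (\ref{toda}) lies in $n^2z_0^2\A$. Its coefficient of $n^{2-2g}$ thus lies in $z_0^2u^{2g}\Q[u]$, which is contained in $\Q[u]$ by the first identity in (\ref{Du}). Together with Lemma \ref{lemT}, this gives
\[
D(\nu D+\nu-1)\,e_g\in\Q[u],\qquad (D+2-2g)(D+1-2g)\,e_g\in\Q[u].
\]
As polynomials in $D$, the first operator has roots $0$ and $1/\nu-1<0$, while the second has two positive roots. They are therefore coprime, and there are $U,W\in\Q[X]$ with
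\[
e_g=U(D)\,D(\nu D+\nu-1)\,e_g+W(D)\,Te_g .
\]
Since $D$ maps $\Q[u]$ into itself by (\ref{Du}), the right side lies in $\Q[u]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By the two lemmas, $P=e_g-C^{(g)}$ is a nonzero polynomial in $u$. By (\ref{Du}), $Du^k=ku^k-(\nu+1)ku^{k+1}+\nu ku^{k+2}$. Hence, in increasing powers of $u$,
\[
Tu^k=(k+2-2g)(k+1-2g)\,u^k+\dots+\nu^2k(k+2)\,u^{k+4}.
\]
If the lowest power $u^k$ in $P$ had $k<2g-2$, it would also occur in $TP$, which is divisible by $u^{2g}$. So $P$ is divisible by $u^{2g-2}$. Let $cu^K$ be the leading term of $P$. Then $K>0$, and comparing leading terms in Lemma \ref{lemT} gives
\[
\nu^2K(K+2)\,c\,u^{K+4}=a_g\,u^{5g-1}.
\]
Thus $K=5g-5$ and $c=a_g/\big((5g-5)(5g-3)\nu^2\big)$. With Proposition \ref{propz}, this proves (\ref{main1}), (\ref{top}) and (\ref{explicit}).

Since $C^{(g)}\ne0$, it follows that $(\nu-(\nu-1)z_0)^{5g-5}e_g$ is a polynomial in $z_0$ of degree exactly $5g-5$. By (\ref{euler}), $e_g$ vanishes at $s=0$ to order at least $\lceil(2g-1)/(\nu-1)\rceil\ge r$. As $z_0-1=-c_\nu s+O(s^2)$, that polynomial is divisible by $(z_0-1)^r$. This is (\ref{main2}).

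Finally, the coefficient of $X^{2g+2}$ in $(e^X-2+e^{-X})\beta(X)=X^2$ gives
\[
\beta_g=-2\sum_{k=0}^{g-1}\frac{\beta_k}{(2g-2k+2)!}.
\]
Here $\beta_0=1$ and $\beta_1=-1/12$, while for $2\le k<g$
\[
\beta_k=\frac{C^{(k)}}{(2k-3)!}=\frac{(2-2k)_{2g-2k+2}}{(2g-1)!}\,C^{(k)}.
\]
Multiplying by $(2g-3)!$ gives (\ref{const}).
\end{proof}

\section{Concluding Remarks}

\subsection{The Top Coefficient}\label{sec:check}

For $\nu=2$ the genus two generating function is \cite{BIZ,Er09}
\[
e_2=\frac{(z_0-1)^3(82+21z_0-3z_0^2)}{720\,(2-z_0)^5}.
\]
Its value at infinity is $1/240=-B_4/8$, and its top coefficient is $112/720=7/45$. From (\ref{rec}), $a^{(2)}_5(2)=196/9$, so (\ref{top}) gives $196/(9\cdot5\cdot7\cdot4)=7/45$, as it should. With the factor $g!$ printed in \cite{Er12} one would get $14/45$. That factor enters in Section 5 of \cite{Er12}, where the term $z_g/z_0$ in the expansion of $\log(1+y)$ is given the coefficient $g!$ in place of $1$.

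\subsection{Scope of the Method}

For $g=1$ the two operators in Lemma \ref{lemB} share the factor $D$, and the argument shows only that $De_1\in\Q[u]$. This agrees with the known formula $e_1=\frac1{12}\log u$ \cite{EMP}. The restriction to a single valence is what makes both operators polynomials in the same derivation $D$. Finally, $\nu$ has been fixed throughout. The further fact that the $c^{(g)}_\ell(\nu)$ are polynomials in $\nu$ is not part of Theorem \ref{main}; it was conjectured in \cite{GL} and is proved in \cite{GXYZ}.

\end{document}
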